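\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\on}[1]{\operatorname{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title[Cohomology of truncated Heisenberg Lie algebras]{Cohomology and Laplacian spectra of truncated Heisenberg Lie algebras}
\author{Claude}
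\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite dimensional complex Lie algebra $\fa$, the cohomology of $\fa\otimes\cc[t]/(t^n)$ is at least as large as $H^*(\fa)^{\otimes n}$. Hanlon conjectured that the two have the same size when $\fa$ is the three dimensional Heisenberg Lie algebra, and he conjectured a product formula for the eigenvalues of the associated Laplacian. We prove both conjectures. We regard the cochain complex as a Tate construction and modify its relations by adjoining variables until they become independent. The adjoint of the differential can be modified at the same time, in such a way that the spectrum of the Laplacian does not move. It follows that the cohomology has dimension $6^n$ and that all eigenvalues are integers. Together with an estimate of Euler characteristics, this shows that the maximal nilpotent subalgebra of a simple Lie algebra $\fg$ has Hanlon's property M exactly when $\fg$ is $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$. Heisenberg Lie algebras of dimension larger than three are not treated.
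\end{abstract}

\maketitle

\section{Introduction}

To a finite dimensional complex Lie algebra $\fa$ and an integer $n\geq 1$ one associates the truncated current algebra $\fa_n=\fa\otimes\cc[t]/(t^n)$. It is a degeneration of the direct sum of $n$ copies of $\fa$, so its Betti numbers are at least those of $H^*(\fa)^{\otimes n}$. Cohomology usually grows under degeneration. When it does not grow for any $n$, the Lie algebra $\fa$ is said to have property M. We prove that the three dimensional Heisenberg Lie algebra $\fh$ has this property, and we find all eigenvalues of the Laplacian on the cochain complex of $\fh_n$.

Property M comes from Hanlon's homological approach to the Macdonald constant term identities (\cite{Hanlon86}). Hanlon conjectured that it holds for semisimple Lie algebras, for nilradicals of their parabolic subalgebras, and for Heisenberg Lie algebras (see \cite{Hanlon86, Hanlon90} and the survey \cite{Hanlon96}). The semisimple case is part of the strong Macdonald conjecture, which was proved by Fishel, Grojnowski and Teleman (\cite{FGT}). For nilradicals, Kumar (\cite{Kumar}) found counterexamples among the algebras of strictly upper triangular matrices. The Lie algebra $\fh$ is the smallest non-abelian member of each of the last two families. Hanlon also conjectured that the Laplacian of $\fh_n$ has integer eigenvalues, with multiplicities given by a product formula. Special cases of this eigenvalue conjecture were obtained by Adin and Athanasiadis (\cite{Adin-Athanasiadis}).

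The closest earlier result that we know is due to Hanlon and Wachs (\cite{Hanlon-Wachs}). The cohomology of $\fh_n$ splits into $n+1$ pieces according to the number of central factors in a cochain, and they proved that the first and the last piece have the predicted dimension $3^n$. To our knowledge, the dimensions of the intermediate pieces and the eigenvalue conjecture have remained open for general $n$.

Our approach resembles an idea of Caradot, Jiang and Lin (\cite[Section 4]{CJL}). To study the Yoneda algebra of a ring whose relations do not form a regular sequence, they adjoin one variable for each relation and alter the relations so as to obtain a complete intersection. Tate's construction (\cite{Tate}) is explicit for the altered ring, and setting the new variables to zero gives a lower bound for the original one. The cochain complex of $\fh_n$ is a Tate construction on $n$ quadratic relations, and we alter these with $n$ new variables. The alteration that suits our relations is the separation of the roots of $t^n$, which Hanlon already used for the lower bound above. The new step, which turns the bound into an equality, is to alter the adjoint of the differential as well. We choose this second alteration so that the Laplacian changes only by a triangular term and, for generic values of the variables, couples the relations only in pairs. Its eigenvalues can then be read off in a limit.

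In Section~\ref{sec:def} we recall property M and put the differential of $\fh_n$ in a symmetric form. Section~\ref{sec:modified} contains the construction of the modified complex and of its Laplacian. In Section~\ref{sec:spectrum} we compute the spectrum and the cohomology, and we bound the primes that occur in the torsion of the integral cohomology. Section~\ref{sec:nilpotent} determines the simple Lie algebras whose maximal nilpotent subalgebras have property M.

To state the main result, let $X,Y,Z$ be a basis of $\fh$ with $[X,Y]=Z$ and $Z$ central. Let $C^{r_1,r_2,r_3}$ be the space of cochains of $\fh_n$ with $r_1$, $r_2$ and $r_3$ factors dual to the elements $Xt^i$, $Yt^i$ and $Zt^i$ respectively. Let $L=dd^*+d^*d$ be the Laplacian for the inner product in which the monomials are orthonormal.

\begin{theorem*}
For every $n\geq 1$, the eigenvalues $m$ of $L$ are integers, and
\begin{multline*}
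\sum_{m,\,r_1,r_2,r_3}\dim\bigl(\on{Ker}(L-m)\cap C^{r_1,r_2,r_3}\bigr)\,x_1^{r_1}x_2^{r_2}x_3^{r_3}\lambda^m\\
=\prod_{a=1}^n\Bigl(1+x_1+x_2+x_1x_3+x_2x_3+x_1x_2x_3+\lambda^a(x_1x_2+x_3)\Bigr).
\end{multline*}
In particular, $\fh_n$ has Poincar\'e polynomial $(1+2s+2s^2+s^3)^n$, and $\fh$ has property M.
\end{theorem*}

Setting $x_3=0$ gives $\prod_a(1+x_1+x_2+\lambda^ax_1x_2)$, which is the formula of the eigenvalue conjecture studied in \cite{Adin-Athanasiadis}. Setting $\lambda=0$ and $x_1=x_2=1$ shows that the piece of the cohomology with $j$ central factors has dimension $3^n\binom{n}{j}$. The cases $j=0$ and $j=n$ are the theorem of Hanlon and Wachs.

\section{Complexes attached to truncated current algebras}\label{sec:def}

Lie algebras are finite dimensional over $\cc$, and cohomology is taken with trivial coefficients. We fix $n\geq1$. Much of the literature writes $k+1$ for our $n$.

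\subsection{Property M}

\begin{definition}
A Lie algebra $\fa$ has \textbf{property M} if, for every $n\geq 1$, the graded vector spaces $H^*(\fa_n)$ and $H^*(\fa)^{\otimes n}$ are isomorphic.
\end{definition}

The following inequality goes back to Hanlon. We include the proof because we need a graded version.

\begin{proposition}\label{prop:lower}
Let $\fa$ be graded by an abelian group $\Gamma$, and grade $\fa_n$ by giving $t$ degree $0$. For all $r\geq 0$ and $g\in\Gamma$,
\[
\dim H^r(\fa_n)_g\geq \dim H^r(\fa^{\oplus n})_g .
\]
The Lie algebra $\fa$ has property M if and only if equality holds for all $n$, $r$ and $g$.
\end{proposition}

\begin{proof}
Let $p$ be a monic polynomial of degree $n$. Using the basis $1,t,\dots,t^{n-1}$, we view $\fa\otimes\cc[t]/(p)$ as a Lie bracket on a fixed $\Gamma$-graded vector space. The matrix entries of its cochain differential are polynomials in the coefficients of $p$. Since rank is lower semicontinuous, for $p$ close to $t^n$ each graded piece of the cohomology has dimension at most $\dim H^r(\fa_n)_g$. We may take such a $p$ with simple roots, and then $\fa\otimes\cc[t]/(p)\cong\fa^{\oplus n}$. The last assertion follows from the K\"unneth formula.
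\end{proof}

\subsection{The cochain complex as a Tate construction}\label{sec:Tate}

For $0\leq i<n$, let $\alpha_i,\beta_i,\gamma_i$ be the basis of $\fh_n^*$ dual to $Xt^i,Yt^i,Zt^i$. In the exterior algebra $R=\wedge[\alpha_0,\dots,\alpha_{n-1},\beta_0,\dots,\beta_{n-1}]$ consider the relations
\[
c_s=\sum_{i+j=s}\alpha_i\beta_j\qquad(0\leq s<n).
\]
The cochain complex of $\fh_n$ is obtained from $R$ by adjoining odd variables that kill these relations, as in \cite{Tate}:
\[
C=R\langle\gamma_0,\dots,\gamma_{n-1}\rangle,\qquad d=\sum_{s=0}^{n-1}c_s\frac{\partial}{\partial\gamma_s}.
\]
The usual convention differs by an overall sign of $d$, which changes neither the cohomology nor the Laplacian.

We give $C$ the Hermitian inner product for which the monomials are orthonormal. The differential has degree $(1,1,-1)$ for the decomposition $C=\bigoplus C^{r_1,r_2,r_3}$, so $L=dd^*+d^*d$ preserves each summand. The operator $L$ is self-adjoint, hence diagonalizable. As in \cite{Kostant}, the orthogonal decomposition $C=\on{Im}d\oplus\on{Ker}L\oplus\on{Im}d^*$ gives an isomorphism of trigraded spaces
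\begin{equation}\label{eq:Hodge}
\on{Ker}L\cong H^*(\fh_n).
\end{equation}

\subsection{A symmetric form of the differential}

Let $E$ be the exterior algebra on the $3n$ generators $\theta_i^\mu$, where $\mu\in\{1,2,3\}$ and $0\leq i<n$. We call $\mu$ the \textbf{colour} of the generator. An element of $E$ will also denote left multiplication by that element. We write $\partial_i^\mu$ for the odd derivation $\partial/\partial\theta_i^\mu$. It is the adjoint of $\theta_i^\mu$ when the monomials are orthonormal.

Let $\theta^1_i$, $\theta^2_j$ and $\theta^3_l$ act on $C$ as $\alpha_i$, $\beta_j$ and $\partial/\partial\gamma_{n-1-l}$. These operators anticommute, so $C$ becomes an $E$-module. The map
\[
E\longrightarrow C,\qquad \omega\longmapsto\omega\cdot(\gamma_0\gamma_1\cdots\gamma_{n-1})
\]
is a bijection on monomials up to sign. It is therefore an isometry, and we use it to identify $C$ with $E$. Then
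\begin{equation}\label{eq:d}
d=\sum_{i+j+l=n-1}\theta_i^1\theta_j^2\theta_l^3,\qquad
d^*=\sum_{i+j+l=n-1}\partial_l^3\partial_j^2\partial_i^1 .
\end{equation}
For $r=(r_1,r_2,r_3)$, let $E^r$ be spanned by the monomials with $r_\mu$ factors of colour $\mu$. Under our identification,
\begin{equation}\label{eq:flip}
C^{r_1,r_2,r_3}=E^{(r_1,\,r_2,\,n-r_3)}.
\end{equation}
We also grade $E$ by \textbf{weight}, where $\theta_i^\mu$ has weight $i$. Thus $d$ raises the weight by $n-1$, the operator $d^*$ lowers it by $n-1$, and $L$ preserves it.

\begin{definition}
Two operators on $E$ are \textbf{isospectral} if they preserve each $E^r$ and have the same characteristic polynomial on each $E^r$.
\end{definition}

The next lemma will be used three times, with three different gradings.

\begin{lemma}\label{lem:triangular}
Suppose that each $E^r$ is given a $\zz$-grading, and let $N_0,N_1$ be operators preserving each $E^r$. Assume that $N_0$ preserves the grading. Assume also that $N_1$ is a sum of homogeneous operators whose degrees are all positive or all negative. Then $N_0+N_1$ and $N_0$ are isospectral.
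\end{lemma}

\begin{proof}
In a homogeneous basis of $E^r$ ordered by degree, $N_0+N_1$ is block triangular, and its diagonal blocks are those of $N_0$.
\end{proof}

\section{The modified complex and its Laplacian}\label{sec:modified}

We now introduce variables $z=(z_1,\dots,z_n)$ and set $p(t)=\prod_{a=1}^n(t-z_a)$. We write $h_s$ for the complete homogeneous symmetric polynomial of degree $s$, with $h_0=1$ and $h_s=0$ for $s<0$. The indices $i,j,l$ range over $\{0,\dots,n-1\}$, and the indices $a,b,c$ range over $\{1,\dots,n\}$.

\subsection{Modifying the differential and its adjoint}

We replace the relation $c_s$ by $\tilde c_s=\sum_{i,j}h_{i+j-s}(z)\,\alpha_i\beta_j$, which reduces to $c_s$ at $z=0$. The differential $\sum_s\tilde c_s\,\partial/\partial\gamma_s$ of the corresponding Tate construction is
\begin{equation}\label{eq:dtilde}
\tilde d=\sum_{i,j,l}h_{i+j+l-n+1}(z)\,\theta_i^1\theta_j^2\theta_l^3 .
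\end{equation}

The replacement for $d^*$ is built from divided differences, and it is not the adjoint of $\tilde d$. For a polynomial $\phi$, put
\[
\phi[t_1,t_2]=\frac{\phi(t_1)-\phi(t_2)}{t_1-t_2},\qquad
\phi[t_1,t_2,t_3]=\frac{\phi[t_1,t_2]-\phi[t_1,t_3]}{t_2-t_3}.
\]
For $\phi=t^s$ these are $h_{s-1}(t_1,t_2)$ and $h_{s-2}(t_1,t_2,t_3)$. Hence they are symmetric polynomials for every $\phi$, and they satisfy $\phi[t,t]=\phi'(t)$ and $\phi[t,t,t]=\frac12\phi''(t)$.

From now on we take $\phi(t)=t\,p(t)$, which is monic of degree $n+1$. Then $\phi[t_1,t_2,t_3]$ equals $h_{n-1}(t_1,t_2,t_3)$ plus terms of lower total degree. We can therefore write $\phi[t_1,t_2,t_3]=\sum_{i,j,l}k_{ijl}\,t_1^it_2^jt_3^l$ and define
\begin{equation}\label{eq:K}
K=\sum_{i,j,l}k_{ijl}\,\partial_l^3\partial_j^2\partial_i^1,\qquad
\tilde L=\tilde dK+K\tilde d .
\end{equation}

\begin{proposition}\label{prop:isospectral}
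For every $z\in\cc^n$, the operators $\tilde L$ and $L$ are isospectral.
\end{proposition}

\begin{proof}
The operator $\tilde d$ adds one factor of each colour and $K$ removes one, so $\tilde L$ preserves each $E^r$. By \eqref{eq:d} and \eqref{eq:dtilde}, every term of $\tilde d-d$ raises the weight by more than $n-1$. We have $k_{ijl}=1$ for $i+j+l=n-1$ and $k_{ijl}=0$ for $i+j+l>n-1$. Hence every term of $K-d^*$ lowers the weight by less than $n-1$. It follows that $\tilde L-L$ is a sum of operators that strictly raise the weight, and Lemma~\ref{lem:triangular} applies.
\end{proof}

\subsection{Separating the relations}

For the rest of this section and in Section~\ref{sec:spectrum}, the $z_a$ are distinct complex numbers. Put
\[
\pi_a=p'(z_a)\neq0,\qquad w_{ab}=\frac{z_a}{z_a-z_b}\quad(a\neq b),\qquad w_a=1+\sum_{b\neq a}w_{ab}.
\]
Since the Vandermonde matrix is invertible, the elements
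\[
\eta_a^\mu=\sum_i z_a^i\,\theta_i^\mu
\]
form a new system of exterior generators of $E$, and $\eta^\mu_a$ has colour $\mu$. Let $\delta_a^\mu=\partial/\partial\eta_a^\mu$ be the corresponding odd derivations. Evaluating both sides on the new generators gives
\begin{equation}\label{eq:chain}
\partial_i^\mu=\sum_a z_a^i\,\delta_a^\mu .
\end{equation}
For each cyclic permutation $(\mu,\nu,\rho)$ of $(1,2,3)$, set
\[
Q_a^\mu=\eta_a^\nu\eta_a^\rho,\qquad S_a^\mu=\delta_a^\rho\delta_a^\nu,\qquad
Q_a=\eta_a^1\eta_a^2\eta_a^3,\qquad S_a=\delta_a^3\delta_a^2\delta_a^1 .
\]
Cyclic permutations of three letters are even, so $Q_a=\eta_a^\mu Q_a^\mu$ and $S_a=S_a^\mu\delta_a^\mu$ for each $\mu$.

\begin{lemma}\label{lem:sites}
We have
\[
\tilde d=\sum_a\pi_a^{-1}Q_a,\qquad
K=\sum_a\pi_aw_aS_a+\sum_{a\neq b}\pi_aw_{ab}\sum_{\mu}S_a^\mu\delta_b^\mu ,
\]
where $\sum_{a\neq b}$ runs over ordered pairs.
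\end{lemma}

\begin{proof}
Expanding the identity $1/p(t)=\sum_a\pi_a^{-1}(t-z_a)^{-1}$ in powers of $t^{-1}$ gives $\sum_a\pi_a^{-1}z_a^s=h_{s-n+1}(z)$ for all $s\geq0$. With \eqref{eq:dtilde}, this proves the first formula.

By \eqref{eq:K} and \eqref{eq:chain},
\[
K=\sum_{a,b,c}\phi[z_a,z_b,z_c]\,\delta_c^3\delta_b^2\delta_a^1 .
\]
The polynomial $\phi$ vanishes at every $z_a$, so $\phi[z_a,z_b]=0$ for $a\neq b$. Therefore $\phi[z_a,z_b,z_c]=0$ when $a,b,c$ are distinct. For $a\neq b$ we get
\[
\phi[z_a,z_a,z_b]=\frac{\phi'(z_a)}{z_a-z_b}=\frac{z_a\pi_a}{z_a-z_b}=\pi_aw_{ab}.
\]
By symmetry, this is the coefficient of each of the three terms in which one colour $\mu$ carries the index $b$ and the other two carry the index $a$. That term is $\delta_a^\rho\delta_a^\nu\delta_b^\mu=S_a^\mu\delta_b^\mu$. Finally, $\frac12p''(z_a)=\pi_a\sum_{b\neq a}(z_a-z_b)^{-1}$, and so
\[
\phi[z_a,z_a,z_a]=p'(z_a)+\tfrac12z_ap''(z_a)=\pi_aw_a .\qedhere
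\]
\end{proof}

\begin{remark}\label{rem:ci}
The first formula says that the $\tilde c_s$ span the same space as the elements $\eta^1_a\eta^2_a$, which involve disjoint sets of variables. Let $T_a$ act on $R$ as $\eta^1_a\eta^2_a$. Then $R$ is a direct sum of $3^n$ complete intersections $\cc[T_1,\dots,T_n]/(T_1^{e_1},\dots,T_n^{e_n})$ with $e_a\in\{1,2\}$. This is the counterpart of the modified complete intersection ring of \cite{CJL}.
\end{remark}

\subsection{The modified Laplacian}

For a monomial in the generators $\eta_a^\mu$, let $o_a\in\{0,1,2,3\}$ be the number of its factors with lower index $a$. We call $o_a$ the \textbf{occupation} of $a$. Let $P_a$ be the operator that fixes the monomials with $o_a\in\{0,3\}$ and kills the others.

We compute $\tilde L$ from Lemma~\ref{lem:sites}, writing $\{\,,\}$ for the anticommutator and $[\,,]$ for the commutator. Odd operators with disjoint sets of lower indices anticommute. The operators $S_aQ_a$ and $Q_aS_a$ are the projections onto the monomials with $o_a=0$ and $o_a=3$ respectively. Hence $\{Q_a,S_a\}=P_a$, and $\{Q_c,S_a\}=0$ for $c\neq a$. For $a\neq b$, the operator $\delta_b^\mu$ anticommutes with $Q_a$, the operator $S_a^\mu$ commutes with $Q_b$, and $\{Q_b,\delta_b^\mu\}=Q_b^\mu$. Thus
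\[
\{Q_c,S_a^\mu\delta_b^\mu\}=
\begin{cases}
[Q_a,S_a^\mu]\,\delta_b^\mu&\text{if }c=a,\\
S_a^\mu Q_b^\mu&\text{if }c=b,\\
0&\text{otherwise.}
\end{cases}
\]
Adding these contributions proves the following formula.

\begin{proposition}\label{prop:twobody}
For $a\neq b$, set $A_{ab}=\sum_\mu[Q_a,S_a^\mu]\,\delta_b^\mu$ and $B_{ab}=\sum_\mu S_a^\mu Q_b^\mu$. Then
\begin{equation}\label{eq:twobody}
\tilde L=\sum_aw_aP_a+\sum_{a\neq b}w_{ab}\Bigl(A_{ab}+\frac{\pi_a}{\pi_b}B_{ab}\Bigr).
\end{equation}
\end{proposition}

\begin{remark}
Pair interactions with coefficients $z_a/(z_a-z_b)$ are familiar from the spin Calogero--Sutherland and Haldane--Shastry models (\cite{BGHP}). The device of making such operators triangular by moving the $z_a$ to widely different scales is also familiar there. We use no result from that theory.
\end{remark}

\section{The spectrum and the cohomology in the Heisenberg case}\label{sec:spectrum}

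We want to let the ratios $z_{a+1}/z_a$ tend to infinity in \eqref{eq:twobody}. The coefficients $w_a$ and $w_{ab}$ then have limits, but the factors $\pi_a/\pi_b$ need not stay bounded. We first remove these factors.

\subsection{Removing the factors $\pi_a/\pi_b$}

Write each occupation as $o_a=2u_a+v_a$ with $u_a,v_a\in\{0,1\}$.

\begin{lemma}\label{lem:moves}
Let $a\neq b$.
\begin{enumerate}
\item The operator $B_{ab}$ kills a monomial unless $(u_a,u_b)=(1,0)$. In that case it produces monomials with $(u_a,u_b)=(0,1)$, while all other $u_c$ and all $v_c$ are unchanged.
\item There is a decomposition $A_{ab}=A'_{ab}+A''_{ab}$ with the following properties. The operator $A''_{ab}$ lowers $\sum_cu_c$ by one. The operator $A'_{ab}$ kills a monomial unless $(v_a,v_b)=(0,1)$. In that case it produces monomials with $(v_a,v_b)=(1,0)$, while all other $v_c$ and all $u_c$ are unchanged.
\item The operators $P_a$, $A'_{ab}$, $A''_{ab}$ and $B_{ab}$ preserve each $E^r$. Their matrices in the basis of ordered monomials in the $\eta_c^\mu$ do not depend on $z$.
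\end{enumerate}
\end{lemma}

\begin{proof}
The operator $B_{ab}$ lowers $o_a$ by two, raises $o_b$ by two and preserves the other occupations. Since occupations lie between $0$ and $3$, this gives (1).

The operator $A_{ab}$ raises $o_a$ by one, lowers $o_b$ by one and preserves the other occupations. It therefore kills the monomials with $o_a=3$ or $o_b=0$. It also kills those with $o_a=1$, because both $Q_a$ and $S_a^\mu$ vanish on such monomials. So $o_a$ passes from $0$ to $1$ or from $2$ to $3$. In both cases $u_a$ is unchanged and $v_a$ passes from $0$ to $1$.

Let $A'_{ab}$ agree with $A_{ab}$ on the monomials with $o_b$ odd and vanish on the others. Let $A''_{ab}$ agree with $A_{ab}$ on the monomials with $o_b=2$ and vanish on the others. If $o_b$ is odd, then $u_b$ is unchanged and $v_b$ passes from $1$ to $0$. If $o_b=2$, then $u_b$ passes from $1$ to $0$. This gives (2).

For (3), note that $P_a$, $A_{ab}$ and $B_{ab}$ are polynomials in the $\eta_c^\mu$ and $\delta_c^\mu$ with integer coefficients, and each term creates as many factors of each colour as it removes. The operators $A'_{ab}$ and $A''_{ab}$ are obtained by composing $A_{ab}$ with projections onto fixed sets of monomials.
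\end{proof}

\begin{proposition}\label{prop:M}
For all distinct $z_1,\dots,z_n$, the Laplacian $L$ is isospectral to
\[
M(z)=\sum_aw_aP_a+\sum_{a\neq b}w_{ab}\,(A'_{ab}+B_{ab}).
\]
\end{proposition}

\begin{proof}
Let
\[
N=\sum_aw_aP_a+\sum_{a\neq b}w_{ab}\Bigl(A'_{ab}+\frac{\pi_a}{\pi_b}B_{ab}\Bigr).
\]
Grade $E$ by $\sum_cu_c$. By Lemma~\ref{lem:moves}, the operator $N$ preserves this grading, and $\tilde L-N=\sum_{a\neq b}w_{ab}A''_{ab}$ lowers it. Lemma~\ref{lem:triangular} and Proposition~\ref{prop:isospectral} show that $N$ is isospectral to $L$.

Let $G$ be the invertible diagonal operator that multiplies a monomial by $\prod_c\pi_c^{u_c}$. It preserves each $E^r$. By Lemma~\ref{lem:moves}, it commutes with $P_a$ and $A'_{ab}$, and
\[
GB_{ab}G^{-1}=\frac{\pi_b}{\pi_a}B_{ab}.
\]
Hence $GNG^{-1}=M(z)$.
\end{proof}

\subsection{Computing the spectrum}

We regard $M(z)$ as a matrix in the basis of ordered monomials in the $\eta_c^\mu$. By Lemma~\ref{lem:moves}(3), it depends on $z$ only through the scalars $w_a$ and $w_{ab}$. Take $z_a=T^a$ and let the real number $T$ tend to $+\infty$. Then $w_{ab}$ tends to $1$ for $a>b$ and to $0$ for $a<b$. Consequently $w_a$ tends to $a$, and $M(z)$ tends to the matrix
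\[
M_\infty=\sum_aaP_a+\sum_{a>b}(A'_{ab}+B_{ab}).
\]
By Proposition~\ref{prop:M}, the characteristic polynomial of $M(z)$ on $E^r$ does not depend on $T$. By continuity, $M_\infty$ is isospectral to $L$.

Now grade the monomials by $\sum_cc\,(v_c-u_c)$. The operators $P_a$ preserve this grading. By Lemma~\ref{lem:moves}, both $A'_{ab}$ and $B_{ab}$ have degree $a-b$, which is positive for every such term in $M_\infty$. A third application of Lemma~\ref{lem:triangular} gives the following result.

\begin{theorem}\label{thm:spectrum}
The Laplacian $L$ is isospectral to the diagonal matrix $\sum_{a=1}^naP_a$.
\end{theorem}

\begin{proof}[Proof of the theorem in the introduction]
Assign to a monomial in $E^r$ the term $y_1^{r_1}y_2^{r_2}y_3^{r_3}\lambda^m$, where $m$ is its eigenvalue for $\sum_aaP_a$. A monomial is determined by choosing a set of colours for each $a$. The sum of all these terms is therefore
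\begin{equation}\label{eq:character}
\prod_{a=1}^n\Bigl(y_1+y_2+y_3+y_1y_2+y_1y_3+y_2y_3+\lambda^a(1+y_1y_2y_3)\Bigr).
\end{equation}
Since $L$ is diagonalizable, Theorem~\ref{thm:spectrum} shows that this is also the generating function for the dimensions of the eigenspaces of $L$ on the spaces $E^r$. By \eqref{eq:flip}, we pass to the spaces $C^{r_1,r_2,r_3}$ by substituting $(y_1,y_2,y_3)=(x_1,x_2,x_3^{-1})$ and multiplying by $x_3^n$. This gives the stated product.

By \eqref{eq:Hodge}, setting $\lambda=0$ gives the trigraded Poincar\'e polynomial of $\fh_n$:
\begin{equation}\label{eq:Poincare}
(1+x_1+x_2+x_1x_3+x_2x_3+x_1x_2x_3)^n .
\end{equation}
This is the $n$-th power of the corresponding polynomial for $\fh_1=\fh$. Putting $x_1=x_2=x_3=s$ completes the proof.
\end{proof}

\subsection{Consequences}

Let $\mathcal S$ be the polynomial ring in $n$ variables, acting on $R$ through $c_0,\dots,c_{n-1}$. When graded by the number of factors $\gamma_s$, the complex $C$ is the Koszul complex of this module. The coefficient of $x_3^j$ in \eqref{eq:Poincare} shows that $R$ has the same Betti numbers as the sum of complete intersections in Remark~\ref{rem:ci}.

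\begin{corollary}
For $0\leq j\leq n$, we have $\dim\on{Tor}_j^{\mathcal S}(R,\cc)=3^n\binom{n}{j}$.
\end{corollary}

Let $C_\zz$ be the $\zz$-span of the monomials in $C$. It is the cochain complex of the Lie ring spanned by the elements $Xt^i,Yt^i,Zt^i$.

\begin{corollary}
If $\ell>n(n+1)/2$ is a prime, then $H^*(C_\zz)$ has no $\ell$-torsion. Hence \eqref{eq:Poincare} also holds over fields of characteristic $\ell$.
\end{corollary}

\begin{proof}
Both $d$ and $d^*$ preserve $C_\zz$. The eigenvalues of $L$ are integers between $0$ and $n(n+1)/2$, and $0$ has multiplicity $6^n$. So the generalized kernel of $L$ on $C_\zz\otimes\mathbb F_\ell$ has dimension $6^n$. Since $L$ is a null-homotopic chain map, the complementary summand in its Fitting decomposition is acyclic. Thus $\dim H^*(C_\zz\otimes\mathbb F_\ell)\leq6^n$. As $H^*(C_\zz)$ has rank $6^n$, the universal coefficient theorem gives the result.
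\end{proof}

\begin{example}
Let $GL_3$ act on the colours. It rescales $d$ and $d^*$ by mutually inverse characters, so it commutes with $L$. Thus \eqref{eq:character} gives the $GL_3$-characters of the eigenspaces. For $n=3$, the $SL_3$-invariants in $E^{(1,1,1)}$ form a space of dimension $10$. According to \eqref{eq:character}, the eigenvalues $0,1,2,3,6$ occur on it with multiplicities $1,2,2,2,3$. A direct computation, carried out one weight at a time, agrees with this:
\[
\renewcommand\arraystretch{1.2}
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
\text{Weight}&0&1&2&3&4&5&6\\
\hline
\text{Eigenvalues of }L&0&3&2,\,6&1,\,6&1,\,6&2&3\\
\hline
\end{array}
\]
\end{example}

\section{Property M for maximal nilpotent subalgebras}\label{sec:nilpotent}

Let $\fg$ be a simple Lie algebra with Weyl group $W$ and set of positive roots $\Phi^+$, and let $\fn$ be the sum of the positive root spaces. By the theorem of Bott and Kostant (\cite{Kostant}), the total dimension of $H^*(\fn)$ is $|W|$. For $\fg=\mathfrak{sl}_3$ we have $\fn\cong\fh$. We now show that this is the only non-abelian $\fn$ with property M. The discovery that property M can fail for these algebras is due to Kumar (\cite{Kumar}). We give a short independent proof of the failure in all remaining types, but the essential new case of the classification below is $\mathfrak{sl}_3$.

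Let $\on{Cl}(x)=\sum_{k\geq1}k^{-2}\sin kx$ be the Clausen function. On $(0,2\pi)$ its derivative is $-\log|1-e^{ix}|$. We write $\on{ht}\xi$ for the height of a root $\xi$.

\begin{lemma}\label{lem:Euler}
Let $\sigma,\tau>0$ satisfy $\sigma\on{ht}\xi+\tau<2\pi$ for all $\xi\in\Phi^+$, and set
\[
I(\sigma,\tau)=\frac1\tau\sum_{\xi\in\Phi^+}\bigl(\on{Cl}(\sigma\on{ht}\xi)-\on{Cl}(\sigma\on{ht}\xi+\tau)\bigr).
\]
If $I(\sigma,\tau)>\log|W|$, then $\fn$ does not have property M.
\end{lemma}

\begin{proof}
The Lie algebra $\fn_n$ is bigraded by the height and the power of $t$. The bigraded Euler characteristic of its cohomology is
\[
\chi_n(y,q)=\prod_{\xi\in\Phi^+}\prod_{j=0}^{n-1}(1-y^{\on{ht}\xi}q^j).
\]
For $|y|=|q|=1$ we have $\dim H^*(\fn_n)\geq|\chi_n(y,q)|$. Take $y=e^{i\sigma}$ and $q=e^{i\tau/n}$. Then $\frac1n\log|\chi_n(y,q)|$ is a Riemann sum of a continuous function, and it converges to
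\[
\frac1\tau\sum_{\xi\in\Phi^+}\int_{\sigma\on{ht}\xi}^{\sigma\on{ht}\xi+\tau}\log|1-e^{ix}|\,dx=I(\sigma,\tau).
\]
Under the hypothesis, $\dim H^*(\fn_n)>|W|^n$ for all large $n$.
\end{proof}

\begin{proposition}\label{prop:lowrank}
In types $A_3$, $B_2$ and $G_2$, the Lie algebra $\fn$ does not have property M.
\end{proposition}

\begin{proof}
Put $\kappa=\on{Cl}(\pi/3)$. We have
\[
\kappa=\frac{\sqrt3}{2}\sum_{j\geq0}\Bigl(\frac1{(6j+1)^2}+\frac1{(6j+2)^2}-\frac1{(6j+4)^2}-\frac1{(6j+5)^2}\Bigr).
\]
All summands are positive, and the first two give $\kappa>1.009$. The duplication formula $\on{Cl}(2x)=2\on{Cl}(x)-2\on{Cl}(\pi-x)$ gives $\on{Cl}(2\pi/3)=\frac23\kappa$. We also have $\on{Cl}(\pi)=0$ and $\on{Cl}(2\pi-x)=-\on{Cl}(x)$.

Take $\sigma=\pi/3$ and $\tau=2\pi/3$. Roots of height $1$, $2$ and $3$ contribute $\kappa$, $\frac43\kappa$ and $\kappa$ to $\tau I(\sigma,\tau)$. In type $A_3$ the heights are $1,1,1,2,2,3$, so
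\[
I(\sigma,\tau)=\frac{10\kappa}{\pi}>3.2>\log24 .
\]
In type $B_2$ the heights are $1,1,2,3$, so
\[
I(\sigma,\tau)=\frac{13\kappa}{2\pi}>2.08>\log8 .
\]

In type $G_2$ the heights are $1,1,2,3,4,5$, and we take $\sigma=\pi/6$ and $\tau=\pi$. Let
\[
\psi(x)=\on{Cl}(x)-\on{Cl}(x+\pi)=2\sum_{k\text{ odd}}k^{-2}\sin kx ,
\]
so that $\psi(\pi-x)=\psi(x)$. Let $\kappa'=1-3^{-2}+5^{-2}-\cdots$ be Catalan's constant, which exceeds $\frac89$. Then $\psi(\pi/3)=\frac53\kappa$ and $\psi(\pi/2)=2\kappa'$. Splitting the series according to whether $3$ divides $k$ gives $\psi(\pi/6)=\frac{10}9\kappa'+\frac29\kappa'=\frac43\kappa'$. Therefore
\[
I(\sigma,\tau)=\frac{3\psi(\pi/6)+2\psi(\pi/3)+\psi(\pi/2)}{\pi}
=\frac{6\kappa'+\frac{10}3\kappa}{\pi}>\frac{26}{3\pi}>\log12 .
\]
In each case Lemma~\ref{lem:Euler} applies.
\end{proof}

\begin{theorem}
The maximal nilpotent subalgebra $\fn$ of a simple Lie algebra $\fg$ has property M if and only if $\fg$ is $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$.
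\end{theorem}

\begin{proof}
For $\mathfrak{sl}_2$ the algebra $\fn$ is abelian, and $\fn_n\cong\fn^{\oplus n}$. For $\mathfrak{sl}_3$, property M was proved in Section~\ref{sec:spectrum}.

Every other connected Dynkin diagram has a subdiagram $J$ of type $A_3$, $B_2$ or $G_2$. Let $\fn'\subseteq\fn$ be the sum of the root spaces for the positive roots supported on $J$. We grade both Lie algebras by the root lattice of $\fg$. If a sum of positive roots is supported on $J$, then so is each summand. Hence, in every degree supported on $J$, the cochain complexes of $\fn_n$ and $\fn'_n$ coincide. The same holds for $\fn^{\oplus n}$ and $(\fn')^{\oplus n}$. By Proposition~\ref{prop:lower}, property M for $\fn$ would imply property M for $\fn'$. This contradicts Proposition~\ref{prop:lowrank}.
\end{proof}

\begin{remarks}
(1) We have not settled Hanlon's conjecture for the Heisenberg Lie algebras of dimension $5,7,\dots$. The constructions of Section~\ref{sec:modified} extend to them. However, Lemma~\ref{lem:moves} uses the fact that there are exactly three colours, and we do not know how to remove the factors $\pi_a/\pi_b$ without it.

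(2) The modified Laplacian does not preserve the weight. Our argument therefore does not say how the cohomology of $\fh_n$ is distributed among the powers of $t$. In the semisimple case, that finer grading is determined in \cite{FGT}.

(3) Hanlon and Wachs give explicit bases for the two extreme pieces of $H^*(\fh_n)$. Formula \eqref{eq:Poincare} asks for a basis of the whole cohomology indexed by words of length $n$ in six letters. Our proof computes characteristic polynomials and does not produce such a basis.
\end{remarks}

\end{document}
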